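# Flexibility of smooth algebraic Legendrian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smooth Legendrian subvarieties of projective space have been regarded as exceptional objects, and in high dimension the known examples come from a short list of homogeneous spaces. We prove Bertini and Lefschetz theorems showing that they are abundant. A general hypersurface of degree at least three in a Lagrangian Grassmannian determines one, and the construction extends to every projective contact manifold except the adjoint varieties of $G_2$, $F_4$ and $E_8$.

The first group of consequences is global. Every smooth projective variety is dominated by a smooth Legendrian variety of the same dimension. Every projective fundamental group occurs in each dimension at least two, and every Picard rank in each dimension at least three. The identities of Landsberg and Manivel generate all universal relations between Chern classes. A second construction shows that every variety is stably birational to a smooth Legendrian variety.

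The second group concerns approximation. Smooth projective Legendrian varieties realise arbitrary Legendrian jets, and components of their real loci approximate every closed Legendrian submanifold of real projective space.

**keywords:** Legendrian variety, adjoint variety, generating hypersurface, Lefschetz theorem.

# A. Introduction

## A.1 State of art

### A.1.1 Projective contact manifolds

By [KPSW00] and [Dem02], a projective contact manifold is a projectivised cotangent bundle or a Fano manifold with $b_2=1$. The preprints [OAI26] and [HLW26] prove that the Fano ones are the adjoint varieties of simple Lie groups; see also [Fu26]. So the ambient spaces are now known, and it is natural to ask which smooth Legendrian subvarieties they contain. Our proofs do not use this classification.

### A.1.2 Smooth Legendrian subvarieties

Bryant [Bry82] embedded every smooth projective curve in $\mathbb P^3$ as a Legendrian curve. In higher dimension there are obstructions. For a smooth $n$-dimensional $X\subset\mathbb P^{2n+1}$ with hyperplane class $h$, put
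$$\tau_j:=j!\,\mathrm{ch}_j\bigl((\Omega_X\oplus\mathcal O_X)\otimes\mathcal O_X(1)\bigr)\in H^{2j}(X,\mathbb Q).$$
Landsberg and Manivel [LM07, Prop. 3] proved that a Legendrian $X$ satisfies
$$\tau_2=\tau_4=\tau_6=\dots=0.$$
This excludes, for example, abelian varieties of dimension at least two. They found one family of non-homogeneous surfaces, and expected examples to become scarcer as the dimension grows.

Buczyński [Buc08], [Buc09] proved that a general hyperplane section of a smooth Legendrian variety has a Legendrian embedding. From joins of subadjoint varieties he obtained examples of general type with Picard rank $\rho$ and dimension $n\ge3$, provided that $\rho\ge n+3$ or $n\le27$ [Buc09, Thm A.16]. The number 27 is the dimension of the largest exceptional subadjoint variety.

Recent work has concentrated on homogeneous examples. Ye [Ye26] characterises them by their codegree, and Kwon [Kwo25] classifies the homogeneous Legendrian subvarieties of adjoint varieties. We know of no earlier non-homogeneous smooth example in type $E_6$ or $E_7$.

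## A.2 Topics of the article

Two problems are posed in [Buc09, §A.2]: to construct smooth Legendrian varieties, and to find restrictions on them. We give a construction general enough to rule out several kinds of restriction.

In projective space it reads as follows. Let $V$ be a symplectic vector space and let $S=\{f=0\}$ be a general hypersurface of degree at least 3 in its Lagrangian Grassmannian. The cotangent space at $\Lambda$ is $\operatorname{Sym}^2\Lambda$. Consider the points $\Lambda\in S$ at which $\mathrm df$ has rank one, say $\mathrm df=v^2$. The points $[v]$ form a smooth Legendrian subvariety of $\mathbb P(V)$.

Call a contact manifold $Y$ of dimension $2n+1\ge3$ **admissible** if it is the projectivised cotangent bundle of a smooth projective variety, or an adjoint variety of type other than $G_2$, $F_4$, $E_8$. In particular $\mathbb P^{2n+1}$ is admissible.

**Theorem A.1.** *Let $Y$ be an admissible adjoint variety of dimension $2n+1$, and let $B$ be any smooth projective variety. There is a smooth irreducible Legendrian subvariety $X\subset Y$ with ample canonical bundle, and a morphism $X\to B$, such that:*

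1. *the morphism is surjective if $\dim B\le n$;*
2. *it induces an isomorphism $\pi_1(X)\simeq\pi_1(B)$ if $n\ge2$;*
3. *$\operatorname{Pic}X\simeq\mathbb Z^\rho$ if $n\ge3$, $b_2(Y)=1$ and $B=(\mathbb P^1)^{\rho-1}$.*

Thus Picard rank one occurs in every dimension $n\ge 3$, and Legendrian surfaces in $\mathbb P^5$ have all projective fundamental groups. The same examples show that the list of Landsberg and Manivel is complete.

**Theorem A.2.** *Let $P\in\mathbb Q[h,c_1,\dots,c_n]$ be weighted homogeneous of degree at most $n$. Then $P$ vanishes in $H^\bullet(X,\mathbb Q)$ for every smooth Legendrian $X\subset\mathbb P^{2n+1}$ if and only if $P$ lies in the ideal generated by $\tau_2,\tau_4,\dots$*

Smoothness and projectivity also impose no condition on the jets at finitely many points.

**Theorem A.3.** *Let $Y$ be admissible, let $\Sigma_1,\dots,\Sigma_r$ be germs of holomorphic Legendrian submanifolds at distinct points $y_1,\dots,y_r$, and let $s\ge1$. There is a smooth irreducible projective Legendrian $X\subset Y$ which agrees with $\Sigma_i$ to order $s$ at $y_i$ for every $i$. If $Y=\mathbb P^{2n+1}$ and $n\ge3$, then $X$ can be chosen simply connected and of Picard rank one.*

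Over the reals we obtain a Legendrian version of the theorem of Nash [Nas52].

**Theorem A.4.** *Let $\Sigma\subset\mathbb{RP}^{2n+1}$ be a closed smooth Legendrian submanifold. Then $\Sigma$ has arbitrarily $C^\infty$-small perturbations, each a union of connected components of $X(\mathbb R)$ for some smooth irreducible Legendrian $X\subset\mathbb P^{2n+1}$ defined over $\mathbb R$.*

Finally, Bryant's theorem holds in all dimensions up to stable birational equivalence.

**Theorem A.5.** *Let $B$ be a smooth projective variety of dimension $k\ge1$, and let $n\ge k2^k+k^2$. Then $B\times\mathbb P^{n-k}$ is birational to a smooth Legendrian subvariety of $\mathbb P^{2n+1}$.*

Generating hypersurfaces are a classical local tool of contact geometry [AGV85, §20]. We use them globally, on a projective parameter space of Legendrian subvarieties. The dimension count which removes double points resembles that of [Buc08]. Theorem A.5 applies Buczyński's theorem on linear sections to a new choice of singular variety.

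Chapter B introduces the parameter spaces and Chapter C contains the construction. Theorems A.1 and A.2 are proved in Chapter D, Theorems A.3 and A.4 in Chapter E, and Theorem A.5 in Chapter F.

## A.3 Open problems

**The three remaining contact manifolds?** Our method does not cover $G_2$, $F_4$ and $E_8$, which have no proper parabolic subgroup with abelian nilradical. Is every smooth irreducible Legendrian subvariety of their adjoint varieties homogeneous?

**The whole real locus?** Can the other components of $X(\mathbb R)$ be removed in Theorem A.4?

# B. Notation and elementary properties

## B.1 Conventions

We work over $\mathbb C$, and $\mathbb P(E)$ is the space of lines in $E$. The varieties $Y$, $M$ and $B$ are smooth, connected and projective.

The contact form of $Y$ is $\theta\colon TY\to L$, and $\dim Y=2n+1$. The form $\mathrm d\theta$ is symplectic on $F=\ker\theta$. A submanifold tangent to $F$ has isotropic tangent spaces. It is **Legendrian** if its dimension is $n$.

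Let $p\colon\mathbb P(T^*M)\to M$ be the projection. The contact form $\theta_M$ of $\mathbb P(T^*M)$ has values in $\mathcal O(1)$, and at $(t,[\xi])$ it is $w\mapsto\xi(\mathrm Dp(w))$. A smooth hypersurface $S=\{f=0\}\subset M$ has the Legendrian **conormal variety**
$$S^\#=\{(t,[\mathrm df_t])\mid t\in S\},$$
which $p$ maps isomorphically onto $S$.

A map is **$n$-connected** if it is bijective on $\pi_i$ for $i<n$ and surjective on $\pi_n$. It then induces isomorphisms on cohomology in degrees below $n$.

**Theorem B.1** (Goresky and MacPherson [GM88, Part II, §1.2]). *Let $W$ be a smooth connected locally closed subvariety of a projective space, and let $H$ be a general linear subspace of codimension $c\le\dim W$. Then $W\cap H\hookrightarrow W$ is $(\dim W-c)$-connected.*

## B.2 Sweeping families

**Definition.** A **sweeping family** of $Y$ consists of a variety $M$, a smooth closed subvariety $Z\subset\mathbb P(T^*M)$ and a morphism $q\colon Z\to Y$ such that:

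- (i) $p\colon Z\to M$ is smooth and surjective, with connected fibres of dimension $n$;
- (ii) $q$ is smooth;
- (iii) there is an isomorphism $q^*L\simeq\mathcal O(1)|_Z$ which identifies $q^*\theta$ with $\theta_M|_Z$.

We write $m=\dim M$ and $K=\ker\mathrm Dq$. Then
$$\dim Z=m+n,\qquad \operatorname{rk}K=m-n-1.$$

For any $B$, pulling back covectors embeds $B\times Z$ in $\mathbb P(T^*(B\times M))$. This gives another sweeping family of $Y$, the **product family**.

**Proposition B.2.** *Every admissible $Y$ has a sweeping family.*

**Proof.** If $Y=\mathbb P(T^*M)$, take $Z=Y$.

Let $Y=G\cdot[x]\subset\mathbb P(\mathfrak g)$ be an adjoint variety, where $x$ is a highest root vector. Choose a standard maximal parabolic subgroup $P$ with abelian nilradical $\mathfrak n$, as in the table.

| $G$ | $Y$ | $M=G/P$ | closed orbit $P\cdot[x]\subset\mathbb P(\mathfrak n)$ |
|---|---|---|---|
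| $\mathrm{SL}_{n+2}$ | $\mathbb P(T^*\mathbb P^{n+1})$ | $\mathbb P^{n+1}$ | $\mathbb P^n$ |
| $\mathrm{Sp}_{2n+2}$ | $\mathbb P^{2n+1}$ | $Gr_L(n+1,2n+2)$ | second Veronese image of $\mathbb P^n$ |
| $\mathrm{SO}_{n+4}$, $n\ge3$ | $Gr_O(2,n+4)$ | $Q^{n+2}$ | $Q^n$ |
| $E_6$ | dimension 21 | Cayley plane | spinor variety of dimension 10 |
| $E_7$ | dimension 33 | $E_7$-variety of dimension 27 | Cayley plane, of dimension 16 |

The Killing form $\kappa$ identifies $T^*_{gP}M$ with $\operatorname{Ad}_g\mathfrak n$. Let $Z$ be the $G$-orbit of $(P,[x])$, and put $q(t,[\xi])=[\xi]$. The orbit is closed, because a Borel subgroup fixes $(P,[x])$. Both $p$ and $q$ are equivariant maps of homogeneous spaces, hence smooth. The last column lists the fibre of $p$, which has dimension $n$ in every case.

The tangent spaces of $Z$ are spanned by the vector fields of elements $a\in\mathfrak g$. On such a field $\theta_M$ takes the value $\kappa(\xi,a)$. The same formula defines the contact form of $Y$ [Bea98, §2], which proves (iii). $\square$

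The fibres of $p$ in these families are known Legendrian subvarieties; see [Kwo25, Prop. 5.1]. For $Y=\mathbb P(V)$ they are the linear ones. In that case $Z=\{(\Lambda,[v])\mid v\in\Lambda\}$, the covector is $v^2$, and $L=\mathcal O(2)$.

# C. Legendrian varieties from hypersurfaces

## C.1 Construction

Fix a sweeping family and an embedding $M\subset\mathbb P^{d-1}$. Put $A=\mathcal O_M(e)$, and let $J$ be the bundle of 1-jets of sections of $A$:
$$0\to\Omega_M\otimes A\to J\to A\to0.$$
We omit pull-backs to $Z$ from the notation. The tautological line gives a subbundle and a quotient
$$R:=L^{-1}\otimes A\subset\Omega_M\otimes A\subset J,\qquad E:=J/R,$$
with $\operatorname{rk}E=m$. A section $\gamma$ of $J$ on $M$ induces a section $\sigma(\gamma)$ of $E$ on $Z$.

For a form $f$ of degree $e$, put $\sigma_f=\sigma(j^1f)$ and let $X_f\subset Z$ be its zero scheme. If the divisor $S_f=\{f=0\}\subset M$ is smooth, then
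$$X_f=S_f^\#\cap Z.$$
In this case $p$ embeds $X_f$ in $M$. Moreover $j^1f$ trivialises $R$ on $X_f$, so
$$L|_{X_f}\simeq A|_{X_f}.\tag{C.1}$$

The same definitions apply to germs of holomorphic functions, after trivialising $A$. We call $z\in X_f$ **regular** if $\mathrm df\ne0$ at $p(z)$, the section $\sigma_f$ is transverse to zero at $z$, and $T_zX_f\cap K_z=0$. This depends only on the 2-jet of $f$ at $p(z)$.

## C.2 Proof of smoothness

For Chapter E we need to prescribe some jets. Fix $s\ge2$, $r\ge0$ and points $z_1,\dots,z_r\in Z$. Assume that the points $t_i=p(z_i)$ are distinct and that the points $y_i=q(z_i)$ are distinct. Let $f_i$ be a germ at $t_i$ such that $z_i$ is a regular point of $X_{f_i}$.

Trivialise $A$ near the $t_i$. Let $\mathcal A$ be the affine space of forms of degree $e$ whose $s$-jet on $M$ at each $t_i$ is that of $f_i$. When $r=0$, it is the space of all forms of degree $e$.

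**Theorem C.2.** *Suppose $e\ge r(s+1)+3$ and $f\in\mathcal A$ is general. Then $S_f$ is smooth, every point of $X_f$ is regular, and $q$ embeds $X_f$ in $Y$ as a smooth Legendrian subvariety.*

We show in Theorem D.1 that $X_f$ is non-empty and connected.

**Proof.** Polynomial interpolation shows that $\mathcal A\neq\emptyset$. Put $M_0=M\setminus\{t_1,\dots,t_r\}$. Elements of $\mathcal A$ take arbitrary 2-jets at one point of $M_0$, and arbitrary 1-jets at two distinct points of $M_0$. Indeed, cubic forms do so. We can multiply them by a form of degree $e-3$ which vanishes to order $s+1$ at each $t_i$ and is non-zero at the given points.

We repeatedly use the following remark. If each point of a variety $W$ imposes more than $\dim W$ independent affine conditions on $\mathcal A$, then a general $f$ satisfies the conditions at no point of $W$.

*Step 1: transversality.* The equation $j^1f(t)=0$ imposes $m+1$ conditions for $t\in M_0$, so $S_f$ is smooth there. Differences of the sections $\sigma_f$ generate $E$ over $p^{-1}(M_0)$. By generic smoothness, a general $\sigma_f$ is transverse to zero there. Over $t_i$ the only point of $X_f$ is $z_i$, which is regular by assumption.

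*Step 2: $q$ is injective on $X_f$.* Suppose $z\ne z'$ lie in $X_f$ and $q(z)=q(z')$. Then $p(z)\ne p(z')$, because $p$ embeds $X_f$.

If both points lie over $M_0$, the equations $\sigma_f(z)=\sigma_f(z')=0$ impose $2m$ conditions. But
$$\dim Z\times_YZ=2(m+n)-(2n+1)=2m-1,$$
so there is no such pair for general $f$.

If $z=z_i$ and $z'$ lies over $M_0$, then $z'$ varies in $q^{-1}(y_i)$. This fibre has dimension $m-n-1$, while $\sigma_f(z')=0$ imposes $m$ conditions. Finally, the points cannot be $z_i$ and $z_j$, as $y_i\ne y_j$.

*Step 3: $q$ is an immersion on $X_f$.* Let $z$ lie over $t\in M_0$, and let $0\ne w\in K_z$. If $\mathrm Dp(w)=0$, then $w$ is not tangent to $X_f$, again because $p$ embeds $X_f$. So assume $u=\mathrm Dp(w)\ne0$.

In a local trivialisation of $E$, the condition $w\in T_zX_f$ reads
$$\sigma_f(z)=0,\qquad \mathrm D_w\sigma_f=0.$$
The first equation imposes $m$ conditions on the 1-jet of $f$. Write $z=(t,[\xi])$. If we add to $f$ a function with zero 1-jet at $t$ and Hessian $Q$, then $\mathrm D_w\sigma_f$ changes by
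$$Q(u,\cdot)\in T_t^*M/\langle\xi\rangle.\tag{C.3}$$
This is an arbitrary vector in a space of dimension $m-1$. So there are at least $2m-1$ conditions in total. The pairs $(z,[w])$ depend on at most
$$(m+n)+(m-n-2)=2m-2$$
parameters, so none occurs for general $f$.

*Step 4: the image is Legendrian.* We have shown that $X_f$ is smooth of dimension $n$ and that $q$ embeds it. The form $\theta_M$ vanishes on $S_f^\#$. By (iii), the form $q^*\theta$ vanishes on $X_f$. $\square$

# D. Topology of the examples

## D.1 A Lefschetz theorem

Let $R^\bullet$ be the $\mathbb C^*$-bundle over $Z$ obtained by removing the zero section from $R$. It is a smooth connected variety of dimension $m+n+1$. It is also a locally closed subset of the total space of $J$, namely the set of non-zero elements of $\Omega_M\otimes A$ whose direction lies in $Z$.

**Theorem D.1.** *Assume that $e\ge2$, that $S_f$ is smooth, and that $\sigma_f$ is transverse to zero. Then $j^1f\colon X_f\to R^\bullet$ is $n$-connected. In particular $X_f$ is non-empty and connected.*

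The bundle $E$ need not be ample. We therefore deform $j^1f$ to a section of $J$ which need not be a jet, and regard its graph as a linear section, in the spirit of [FL81].

**Proof.** By Euler's formula, the bundle of 1-jets of $\mathcal O_{\mathbb P^{d-1}}(e)$ is $\mathcal O(e-1)^{\oplus d}$, and the jet of a form is its gradient. Restriction to $M$ gives a surjection
$$\varphi\colon\mathcal O_M(e-1)^{\oplus d}\to J,\qquad\varphi(\nabla f)=j^1f.$$
Put $W=\varphi^{-1}(R^\bullet)$. This is an affine bundle over $R^\bullet$, so $W\to R^\bullet$ is a homotopy equivalence. It is smooth and connected, of dimension
$$(m+n+1)+(d-m-1)=n+d.$$

Let $U=H^0(M,\mathcal O(e-1))$ and embed $M$ in $\mathbb P(U^*)$. The total space of $\mathcal O_M(e-1)^{\oplus d}$ is
$$\{[x:y]\in\mathbb P(U^*\oplus\mathbb C^d)\mid x\ne0,\ [x]\in M\}.$$
The graph of a section $g\in U^{\oplus d}$ is cut out by the linear space $H_g=\{y=g(x)\}$. The spaces $H_g$ form a dense open subset of the Grassmannian of subspaces of codimension $d$. By Theorem B.1, the map $W\cap H_g\to R^\bullet$ is $n$-connected for general $g$.

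Let $\mathcal U\subset U^{\oplus d}$ be the set of $g$ such that $\varphi(g)$ vanishes nowhere and $\sigma(\varphi(g))$ is transverse to zero. It is Zariski open, since $M$ and $Z$ are projective. It contains $\nabla f$, so it is non-empty and connected.

For $g\in\mathcal U$, both $W\cap H_g$ and the zero set of $\sigma(\varphi(g))$ are identified with
$$\{t\in M\mid\varphi(g)(t)\in R^\bullet\}.$$
These zero sets form a smooth proper family over $\mathcal U$, whose total space maps to $R^\bullet$. By Ehresmann's theorem the fibres are diffeomorphic, and their maps to $R^\bullet$ correspond up to homotopy. So the conclusion for general $g$ also holds for $g=\nabla f$. $\square$

## D.2 Prescribed invariants

In this section and the next, $(M,Z)$ is the family from the table, and $\mathcal O_M(1)$ is the ample generator of $\operatorname{Pic}M$.

**Proof of Theorem A.1.** Use the product family with $B$. Embed $B\times M$ by $\mathcal O_B(1)\boxtimes\mathcal O_M(1)$, where $\mathcal O_B(1)$ is very ample. Take $e$ large and odd, take $f$ general, and put $X=X_f\subset B\times Z$. By Theorems C.2 and D.1, it embeds in $Y$ as a smooth irreducible Legendrian subvariety.

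*Canonical bundle.* On a fibre of $p$, the anticanonical class is $\iota L$. In the five rows of the table, $\iota$ equals $n+1$, $(n+1)/2$, $n$, $8$ and $12$ respectively. Hence
$$K_{B\times Z}\sim_{\mathbb Q}-\iota L+p^*D,$$
where the $\mathbb Q$-divisor $D$ does not depend on $e$. Put $m'=\dim(B\times M)$, so that $m'\ge n+1\ge\iota$. Since $R$ is trivial on $X$, adjunction and (C.1) give
$$K_X\sim_{\mathbb Q}\bigl((m'+1-\iota)A+K_{B\times M}+D\bigr)\big|_X.$$
This is ample for large $e$, because $X$ embeds in $B\times M$.

*Surjectivity.* Let $k=\dim B\le n$. Denote by $E_0$ and $X_0\subset Z$ the bundle and a general zero locus obtained when $B$ is a point. The restriction of $E$ to $\{b\}\times Z$ has top Chern class
$$c_m(E_0)\,c_1(A)^k=[X_0]\,c_1(A)^k.$$
This class is non-zero, since $A$ is ample on the $n$-fold $X_0$. So $\sigma_f$ vanishes somewhere on $\{b\}\times Z$, for every $b$.

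*Fundamental group.* The boundary map $\pi_2(B\times Z)\to\pi_1(\mathbb C^*)$ of the bundle $R^\bullet$ is given by $c_1(R)$. We claim that it is surjective.

If $Y\ne\mathbb P(V)$, a fibre of $p$ contains a line of the projectivised cotangent space, and $R$ has degree $-1$ on it. If $Y=\mathbb P(V)$, then $R$ has degree $-2$ on a line in $\mathbb P(\Lambda)$. It has the odd degree $e$ on a pencil of Lagrangian subspaces containing a fixed vector. This proves the claim.

As $Z$ is simply connected, $\pi_1(R^\bullet)\simeq\pi_1(B)$. For $n\ge2$, Theorem D.1 gives $\pi_1(X)\simeq\pi_1(B)$.

*Picard group.* If $b_2(Y)=1$, the stabiliser of a point of $Z$ is the intersection of two distinct standard maximal parabolic subgroups. So $b_2(Z)=2$. We have just seen that $c_1(R)$ is primitive. For $B=(\mathbb P^1)^{\rho-1}$ and $n\ge3$, Theorem D.1 and the Gysin sequence give
$$H^2(X,\mathbb Z)\simeq H^2(B\times Z,\mathbb Z)/\langle c_1(R)\rangle\simeq\mathbb Z^\rho.$$
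All these classes are algebraic, and $X$ is simply connected. Hence $\operatorname{Pic}X\simeq\mathbb Z^\rho$. $\square$

## D.3 Relations between Chern classes

**Proof of Theorem A.2.** The elements of the ideal vanish by [LM07, Prop. 3].

For the converse, Newton's formulas show that $h,\tau_1,\dots,\tau_n$ freely generate $\mathbb Q[h,c_1,\dots,c_n]$. Reduce $P$ modulo the ideal and multiply it by a power of $h$. It remains to prove the following: if $P(h,\tau_1,\tau_3,\dots)$ has degree $n$ and $\int_XP=0$ for every smooth Legendrian $X$, then $P=0$.

*Step 1: a formula for the Chern numbers.* Let $B$ have dimension $k$. Apply the construction with $e=3$ to the product family, embedded by $\mathcal O_B(a)\boxtimes\mathcal O_M(1)$ with $a\ge1$. The resulting $X$ has class $c_{m+k}(E)$ in $B\times Z$. In K-theory,
$$TX=TB+TZ-E,\qquad E=(\Omega_B+\Omega_M+\mathcal O-L^{-1})\otimes A.$$
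Therefore $\int_XP$ is an integral over $B\times Z$ which depends polynomially on $a$. It vanishes for all $a\ge1$, so its value at $a=0$ is also zero.

At $a=0$ we have $E=E_0+\Omega_B\otimes A$ and $c_m(E_0)=[X_0]$, in the notation of §D.2. By (C.1), $A$ restricts to $\mathcal O(2)$ on $X_0\subset\mathbb P(V)$. So on $B\times X_0$ the virtual cotangent bundle is
$$\Omega_{X_0}+\Omega_B-TB\otimes\mathcal O(-2).$$
Let $x_1,\dots,x_k$ be the Chern roots of $\Omega_B$. We obtain $\int_B\Phi(x_1,\dots,x_k)=0$, where
$$\Phi(x):=\int_{X_0}P\Bigl(h,\ \bigl(\tau_j(X_0)+2\textstyle\sum_i(h+x_i)^j\bigr)_{j\text{ odd}}\Bigr)\prod_{i=1}^k(2h+x_i).$$

*Step 2: vary $B$.* The polynomial $\Phi$ is symmetric and homogeneous of degree $k$, and it does not depend on $B$. The Chern numbers in dimension $k$ are linearly independent on products of projective spaces [MS74, Thm 16.7]. Hence $\Phi$ is the zero polynomial, for every $k$.

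*Step 3: specialise the variables.* Suppose $P\ne0$. Write $P=h^lP_1$, where $l\le n$ and $h$ does not divide $P_1$. Take $k=2n-l$ and substitute
$$x=(u_1,\dots,u_n,0,\dots,0).$$
The integrand is then divisible by $h^n$, so only the constant term of the remaining factor contributes. We get
$$0=\Phi(x)=2^{n-l}\deg(X_0)\,u_1\cdots u_n\;P_1\Bigl(0,\ 2\textstyle\sum u_i,\ 2\sum u_i^3,\dots\Bigr).$$
The first $n$ power sums of $n$ variables are algebraically independent. So $P_1$ vanishes at $h=0$, a contradiction. $\square$

# E. Approximation

## E.1 Prescribed jets

We return to an arbitrary sweeping family. The first step is to find a local generating hypersurface.

**Lemma E.1.** *Let $\Sigma$ be a germ of a Legendrian submanifold at $y\in Y$. Let $\lambda\colon\Sigma\to Z$ be a section of $q$ such that $p\lambda$ is an immersion, and put $z=\lambda(y)$. There is a germ $f$ at $p(z)$ such that $z$ is a regular point of $X_f$, and $X_f=\lambda(\Sigma)$ near $z$.*

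**Proof.** Choose coordinates $u_1,\dots,u_n,w_1,\dots,w_{m-n}$ centred at $p(z)$ in which $p\lambda(\Sigma)=\{w=0\}$. By (iii), the covectors given by $\lambda$ annihilate the tangent spaces of this submanifold. So they have the form $\xi=\sum\xi_j(u)\,\mathrm dw_j$. Put
$$f=\sum\xi_j(u)w_j+g(w),$$
where $g$ is a quadratic form. Then $S_f$ is smooth and $S_f^\#\supset\lambda(\Sigma)$.

Consider the symplectic space $\mathcal D=(\ker\theta_M)_z$, of dimension $2m-2$. It contains $I=T_z\lambda(\Sigma)$ and the Lagrangian subspace $\mathcal V=\ker\mathrm Dp$. By (iii), the restriction of $\mathrm d\theta_M$ to $\mathcal D\cap T_zZ$ is $q^*\mathrm d\theta$. Hence $I\oplus K_z$ is an isotropic subspace of $\mathcal D$. It has dimension $m-1$, so it is Lagrangian.

The Lagrangian subspaces complementary to $\mathcal V$ form an affine space over the quadratic forms on $\mathcal D/\mathcal V=\ker\xi$. Changing $g$ translates $\ell=T_zS_f^\#$ by the restriction of the change to $\ker\xi$. These restrictions are exactly the forms whose kernel contains $\mathrm Dp(I)$. So $\ell$ runs through all Lagrangian subspaces which contain $I$ and are complementary to $\mathcal V$.

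Such subspaces form a non-empty open subset of the irreducible Lagrangian Grassmannian of $I^\perp/I$. We may therefore choose $g$ so that
$$\ell\cap(I\oplus K_z)=I.$$

Now $T_zX_f=\ell\cap T_zZ$. Its image under $\mathrm Dq$ is an isotropic subspace of $F_y$ containing $T_y\Sigma$, so it equals $T_y\Sigma$. Thus, for any $g$,
$$I\subset T_zX_f\subset I\oplus K_z.\tag{E.2}$$
For our choice of $g$ we get $T_zX_f=I$. This has dimension $n$, so $z$ is regular and $X_f=\lambda(\Sigma)$ near $z$. $\square$

**Proof of Theorem A.3.** Take a sweeping family of $Y$ and form its product with $B=\mathbb P^n$. Lift each $\Sigma_i$ to $B\times Z$. In the first factor use a local biholomorphism $\Sigma_i\to\mathbb P^n$, and in the second use any local section of $q$. Choose the base points in $\mathbb P^n$ to be distinct. Lemma E.1 gives germs $f_i$.

Apply Theorem C.2, prescribing the $(s+1)$-jets of the $f_i$. Then $\sigma_f$ and $\sigma_{f_i}$ have the same $s$-jet at $z_i$. So $X=q(X_f)$ agrees with $\Sigma_i$ to order $s$. It is connected by Theorem D.1.

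If $Y=\mathbb P(V)$, the factor $B$ is unnecessary. Choose distinct Lagrangian subspaces $\Lambda_i$ with $y_i\in\mathbb P(\Lambda_i)$ and
$$T_{y_i}\mathbb P(\Lambda_i)\cap T_{y_i}\Sigma_i=0.$$
Let $\lambda$ be any section over $\Sigma_i$ through $(\Lambda_i,y_i)$. A vector killed by $\mathrm D(p\lambda)$ is tangent to $\mathbb P(\Lambda_i)$, so it is zero. Thus Lemma E.1 applies. Taking $e$ odd, we compute $\pi_1(X)$ and $\operatorname{Pic}X$ as in §D.2. $\square$

## E.2 Real Legendrian submanifolds

**Proof of Theorem A.4.** Choose a smooth embedding $\beta\colon\Sigma\to\mathbb{RP}^N$. Let $(M,Z)$ be the product family of $\mathbb P(V)$ with $B=\mathbb P^N$. It is defined over $\mathbb R$, and so is its Segre–Plücker embedding. For even $e$, trivialise $A$ on $M(\mathbb R)$ by $(\sum x_i^2)^{e/2}$. Then $\sigma_f$ is defined on $Z(\mathbb R)$ for every smooth function $f$ on $M(\mathbb R)$.

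*Step 1: lift $\Sigma$.* Apply a compatible complex structure on the real contact distribution to $T\Sigma$. This gives a smooth field of Lagrangian complements. The complement at $y$ is tangent to $\mathbb P(\Lambda_y)$ for a unique real Lagrangian subspace $\Lambda_y$. Put
$$\lambda(y)=(\beta(y),\Lambda_y,y)\in Z(\mathbb R),\qquad I=T\lambda(\Sigma).$$
Then $p\lambda$ embeds $\Sigma$ as a submanifold $\Sigma'\subset M(\mathbb R)$.

The map $\mathrm Dp$ is injective on $I\oplus K$. Indeed, a vector $w$ in its kernel is tangent to a fibre of $p$, so
$$\mathrm Dq(w)\in T_y\Sigma\cap T_y\mathbb P(\Lambda_y)=0.$$
Since $q$ embeds that fibre, $w=0$.

*Step 2: a smooth generating function.* Put $\xi(y)=v^2$, where $v$ is a unit vector spanning $y$. This is a well-defined, nowhere vanishing conormal field along $\Sigma'$. Using a tubular neighbourhood, choose a smooth function $f_0$ on $M(\mathbb R)$ with $f_0=0$ and $\mathrm df_0=\xi$ along $\Sigma'$. Let $g$ be a smooth function which near $\Sigma'$ equals the squared distance to $\Sigma'$. Put $f=f_0+Cg$. Then $\sigma_f$ vanishes on $\lambda(\Sigma)$.

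Let $0\ne w\in K_z$ with $z\in\lambda(\Sigma)$, and put $u=\mathrm Dp(w)$. By (iii) we have $\xi(u)=0$. Hence $\mathrm D_w\sigma_f$ lies in $T^*M/\langle\xi\rangle$, and it can be evaluated on $u$. By (C.3),
$$(\mathrm D_w\sigma_f)(u)=(\mathrm D_w\sigma_{f_0})(u)+C\operatorname{Hess}g(u,u).$$
By Step 1, $u$ is not tangent to $\Sigma'$, so $\operatorname{Hess}g(u,u)>0$. By compactness we can fix $C$ so large that the sum is positive for all such $w$.

Thus $\ker\mathrm D\sigma_f$ meets $K$ trivially. The argument for (E.2) now gives $\ker\mathrm D\sigma_f=I$. So $\sigma_f$ is transverse to zero along $\lambda(\Sigma)$.

*Step 3: approximation.* By the Weierstrass theorem, $f$ is a $C^\infty$-limit of functions $\tilde f/(\sum x_i^2)^{e/2}$, where $\tilde f$ is a real form of even degree $e\ge4$. To see this, extend $f$ to the ambient real projective space, lift it to the sphere, approximate by even polynomials, and homogenise.

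Every open set of real forms is Zariski dense in the space of complex forms. So we may assume that $\tilde f$ satisfies the conclusion of Theorem C.2. Then $X=q(X_{\tilde f})$ is a smooth irreducible Legendrian subvariety, and $q\colon X_{\tilde f}\to X$ is an isomorphism defined over $\mathbb R$.

By transversality, the real zeros of $\sigma_{\tilde f}$ in a fixed small tubular neighbourhood of $\lambda(\Sigma)$ form a small perturbation of $\lambda(\Sigma)$. This set is open and compact in $X_{\tilde f}(\mathbb R)$. Its image under $q$ is the required union of components. $\square$

# F. Linear sections of conormal varieties

We now use the following result.

**Theorem F.1** (Buczyński [Buc08], [Buc09, Cor. I.2]). *Let $\widetilde X\subset\mathbb P(V)$ be an irreducible Legendrian subvariety whose singular locus has dimension less than $c$, where $c<\dim\widetilde X$. Let $H\subset V$ be a general coisotropic subspace of codimension $c$. Then $\widetilde X\cap\mathbb P(H)$ is smooth, and projection embeds it as a Legendrian subvariety of $\mathbb P(H/H^{\perp})$.*

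Conormal varieties of cones give Legendrian varieties, which are usually singular [Buc09, §I.3]. We take the cone over $B\times\mathbb P^{N-1}$. For large $N$ its dual variety has large codimension, so a linear section avoids all the singularities.

## F.1 Fibrations in intersections of quadrics

**Proposition F.2.** *Let $\dim B=k\ge1$ and $n>k$. There is a smooth irreducible Legendrian $X\subset\mathbb P^{2n+1}$ with a surjective morphism $X\to B$ whose generic fibre is a smooth complete intersection of $k$ quadrics in $\mathbb P^n_{\mathbb C(B)}$.*

**Proof.** Embed $B\subset\mathbb P(U)$. Put
$$N=n+k+1,\qquad W=U\otimes\mathbb C^N,\qquad w=\dim W,$$
and give $V=W\oplus W^*$ its standard symplectic form. Let $\widetilde X\subset\mathbb P(V)$ be the projectivised conormal variety of the affine cone over $B\times\mathbb P^{N-1}\subset\mathbb P(W)$. It is irreducible and Legendrian, of dimension $w-1$.

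For $[b]\in B$, choose a basis $b,b_1,\dots,b_k$ of the affine tangent space. On the Lagrangian subspace
$$\Lambda_b=(b\otimes\mathbb C^N)\oplus(b^\perp)^{\oplus N}\subset V$$
consider the quadrics
$$Q_i(b\otimes u,\eta)=\sum_{j=1}^Nu_j\,\eta_j(b_i),\qquad i=1,\dots,k.$$
For $u\ne0$, a covector $\eta$ is conormal at $b\otimes u$ exactly when $(b\otimes u,\eta)\in\Lambda_b$ and all $Q_i$ vanish.

Put $D=\widetilde X\cap\mathbb P(W^*)$. Then $\widetilde X\setminus D$ is smooth and maps to $B$. Its scheme-theoretic fibre over $[b]$ is
$$\{Q_1=\dots=Q_k=0,\ u\ne0\}\subset\mathbb P(\Lambda_b).$$

We claim that $D$ is the union of the spaces $\mathbb P((b^\perp)^{\oplus N})$. One inclusion holds because $\widetilde X$ lies in the closed set $\bigcup_b\mathbb P(\Lambda_b)$. Conversely, let $0\neq\eta\in(b^\perp)^{\oplus N}$. Since $N>k$, some $u\ne0$ solves the $k$ equations $Q_i=0$. Then $[0,\eta]$ is a limit of the points $[\varepsilon b\otimes u,\eta]\in\widetilde X$. This proves the claim, and gives
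$$\dim D\le k+w-N-1=w-n-2.$$

Let $H$ be a general coisotropic subspace of codimension $c=w-n-1$. By Theorem F.1, $X=\widetilde X\cap\mathbb P(H)$ is smooth and has a Legendrian embedding in $\mathbb P^{2n+1}$. The group $\mathrm{Sp}(V)$ is transitive on $\mathbb P(V)$. By Kleiman's transversality theorem, $\mathbb P(H)$ misses $D$ and meets $\widetilde X$ transversally.

So $X$ maps to $B$, and its fibre over $[b]$ is cut out by $Q_1,\dots,Q_k$ in $\mathbb P(\Lambda_b\cap H)$. This space has dimension at least $n>k$. Hence all fibres are non-empty and connected, and $X$ is irreducible.

For general $b$ we have $H^\perp\cap\Lambda_b=0$, so $\mathbb P(\Lambda_b\cap H)$ has dimension exactly $n$. The generic fibre is smooth of dimension $n-k$, so it is a complete intersection. $\square$

## F.2 Rationality of the generic fibre

The following lemma is classical. We include the proof to obtain an explicit bound.

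**Lemma F.3.** *Let $\mathbb K$ be the function field of a complex variety of dimension $k\geq 1$, and let $n\ge k2^k+k^2$. Every smooth complete intersection of $k$ quadrics in $\mathbb P^n_{\mathbb K}$ is rational over $\mathbb K$.*

**Proof.** By the theorem of Tsen, Lang and Nagata [Lan52], [Nag57], any $k$ quadratic forms over $\mathbb K$ in more than $k2^k$ variables have a common non-trivial zero.

Suppose the quadrics vanish on a subspace $\Pi\subset\mathbb K^{n+1}$ of dimension $l\le k-1$. In a complement of $\Pi$, the vectors orthogonal to $\Pi$ for all the quadrics form a space of dimension at least
$$n+1-(k+1)l\ge n+2-k^2>k2^k.$$
So $\Pi$ can be enlarged, and we may assume that $\dim\Pi=k$.

Choose coordinates $(x,y)$ with $\Pi=\{y=0\}$. The equations become
$$a(y)x+Q(y)=0,$$
where $a(y)$ is a $k\times k$ matrix of linear forms and $Q(y)$ is a vector of quadratic forms.

Work over $\overline{\mathbb K}$ for a moment. Smoothness along $\mathbb P(\Pi)$ says that the linear form $y\mapsto\mu^Ta(y)x$ is non-zero whenever $\mu\ne0$ and $x\ne0$. So for each $[\mu]\in\mathbb P^{k-1}$, the equation $\mu^Ta(y)=0$ defines a subspace of codimension $k$. The union of these subspaces has codimension at least one. Hence $\det a(y)$ is not identically zero.

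The formula $x=-a(y)^{-1}Q(y)$ now identifies a non-empty open subset of our variety with an open subset of $\mathbb P^{n-k}_{\mathbb K}$. A smooth complete intersection of positive dimension is irreducible, so the variety is rational. $\square$

**Proof of Theorem A.5.** Take $X\to B$ from Proposition F.2. By Lemma F.3 its generic fibre is rational over $\mathbb C(B)$. Hence $X$ is birational to $B\times\mathbb P^{n-k}$. $\square$
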